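\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\mch}{\mathcal H}
\newcommand{\mcf}{\mathcal F}
\newcommand{\mcn}{\mathcal N}
\newcommand{\mco}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}

\title{Plane wave limits of Laplace eigenfunctions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ab\'ert, Bergeron and Le Masson asked for a proof that the sine wave is not a local limit of Laplace eigenfunctions on a negatively curved manifold. We solve this problem for surfaces and the sine wave of variance one: that wave is such a limit if and only if the surface is flat. More generally, on a non-flat surface every ergodic limit of variance one has uniform spectral measure. The exponent $2$ is critical here. For $p<2$ we construct spherical harmonics on $S^2$ whose moduli converge to $1$ in $L^p$ and whose real parts converge locally to a sine wave. We also construct real orthonormal bases of spherical harmonics on $S^2$ which are uniformly bounded outside sets of vanishing area and have $L^1$ norms bounded below.
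\end{abstract}

\tableofcontents

\section{Introduction}
Let $(M,g)$ be a closed connected smooth Riemannian surface, and let $\mu$ be its area measure, normalized to have mass $1$. Norms $\Vert\cdot\Vert_p$ of functions on $M$ refer to $\mu$. Consider real eigenfunctions
$$h_j^2\Delta u_j+u_j=0,\qquad h_j\to0.$$
Choose $x\in M$ according to $\mu$, and a linear isometry $\phi:\RR^2\to T_xM$ uniformly at random. Then
\begin{equation}\label{rescale}
U_j(y)=u_j\big(\exp_x(h_j\phi y)\big)
\end{equation}
is a random element of $C^\infty(\RR^2)$. We say that $u_j$ \textit{converges locally} to a random field $F$ if $U_j\to F$ in law (\cite{ablm,ingremeau}). If moreover $\Vert u_j\Vert_2=1$, then $F$ is called a \textit{Wigner wave} of $M$. A Wigner wave solves $\Delta F+F=0$, its law is invariant under isometries, and $\EE F(0)^2\le1$. Equality means that no $L^2$ mass is lost in the limit.

Berry's conjecture (\cite{berry}), as formulated in \cite{ablm}, predicts that in negative curvature the only Wigner wave is the Gaussian field with covariance $J_0(|y-y'|)$. At the opposite extreme lies the \textit{sine wave}
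\begin{equation}\label{sine}
F_{\sin}(y)=\sqrt2\,\sin(\theta\cdot y+\tau),
\end{equation}
where the unit vector $\theta$ and the phase $\tau$ are independent and uniform. One of the open problems listed in \cite{ablm} is to show that the sine wave is not a Wigner wave of a negatively curved manifold\footnote{In \cite{ablm} this wave is described as the local sample of the sine function on a flat torus. The factor $\sqrt2$ in (\ref{sine}) is the $L^2$ normalization of that eigenfunction.}.

A related question, raised by Toth and Zelditch (\cite{tz}), concerns the space $\mch_k$ of spherical harmonics of degree $k$ on $S^2$. Does it have an orthonormal basis bounded independently of $k$? Random bases are bounded up to logarithmic factors (\cite{vanderkam,bl}), and Han (\cite{han}) bounds sums of Gaussian beams in terms of point configurations on the sphere. He, Wang, Zhang and Zhu (\cite{hwzz}) recently constructed bounded bases on $S^d$ for all $d\ge3$. Dai and Ran (\cite{dr}) constructed them for $\mch_k\oplus\mch_{k+2}$. The question for $\mch_k$ itself is open.

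Both questions ask how closely an eigenfunction on a curved surface can imitate a plane wave. We show that the answer depends on whether part of the $L^2$ mass may escape to sets of small area.

The methods have classical origins. The rigidity proof uses higher order versions of the Hopf differential, together with the $L^1$ theory of the Beurling transform. The constructions use the ``Venetian blind'' technique from the theory of Nikodym sets (\cite{davies,falconer}). Placing waves along a Besicovitch configuration is an idea of Fefferman (\cite{fefferman}).

\section{Main results}
\subsection{The sine wave problem}
Let $f$ be a real solution of $\Delta f+f=0$ whose law is invariant and ergodic under translations, with $\EE f(0)^2<\infty$. Its \textit{spectral measure} is the symmetric measure $\nu$ on the unit circle defined by
$$\EE f(0)f(y)=\int e^{i\xi\cdot y}\,d\nu(\xi).$$
We call $F$ \textit{ergodic with spectral measure $\nu$} if it has the law of $f\circ O$, where $O\in O(2)$ is uniform and independent of $f$. The Gaussian field of Berry's conjecture is ergodic with $\nu$ uniform. The sine wave is ergodic with $\nu$ supported on two points.

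\begin{theorem}\label{rigid_thm}
Let $F$ be a Wigner wave of the closed connected surface $M$. Assume that $\EE F(0)^2=1$, and that $F$ is ergodic with spectral measure $\nu$. Then $\nu$ is the uniform measure, or $M$ is flat.
\end{theorem}

Nothing is assumed about the geodesic flow, or about $L^p$ norms of the eigenfunctions for $p>2$.

\begin{corollary}\label{sine_cor}
The sine wave (\ref{sine}) is a Wigner wave of $M$ if and only if $M$ is flat. In particular, it is not a Wigner wave of any negatively curved surface.
\end{corollary}
\begin{proof}
Theorem \ref{rigid_thm} gives one implication. A flat torus or Klein bottle admits a Riemannian submersion $t$ onto a circle $\RR/L\ZZ$ which is locally affine. The eigenfunctions $\sqrt2\sin(2\pi jt/L)$ then converge locally to $F_{\sin}$.
\end{proof}

In the same way, on a non-flat surface the theorem excludes the field obtained by applying a random isometry to any fixed finite sum of plane waves of mean square $1$.

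\begin{remark}
The set of Wigner waves of $M$ is closed under convergence in law, by a diagonal argument. Hence, if $M$ is not flat, $aF_{\sin}$ is not a Wigner wave for any $a$ sufficiently close to $1$. We do not exclude all $a<1$, which corresponds to a definite loss of mass. We also do not treat the problem of \cite{ablm} in dimensions greater than two.
\end{remark}

\subsection{Spherical harmonics}\label{sphere_sect}
The conclusion of Corollary \ref{sine_cor} fails if convergence of second moments is weakened to convergence of all moments of lower order.

\begin{theorem}\label{flat_thm}
Let $\psi\ge0$ be a continuous function on $S^2$ with $\psi(-x)=\psi(x)$. There exist complex harmonics $Y_k\in\mch_k$ such that
$$\lim_{k\to\infty}\big\Vert\,|Y_k|-\psi\,\big\Vert_p=0\quad\text{for every }1\le p<2.$$
When $\psi=1$, they can be chosen so that $\sqrt2\re Y_k$ converges locally to $F_{\sin}$.
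\end{theorem}

These harmonics are not normalized in $L^2$. The next result keeps the normalization and produces entire bases.

\begin{theorem}\label{basis_thm}
There exist real harmonics $Y_k\in\mch_k$ with the following properties.
\begin{enumerate}
\item The rotations of $Y_k$ about a fixed axis by the multiples of $\frac{2\pi}{2k+1}$ form an orthonormal basis of $\mch_k$.
\item $\lim_{k\to\infty}\mu(\{|Y_k|>4\})=0$.
\item $\liminf_{k\to\infty}\mu(\{|Y_k|\ge1\})\ge\frac1{2000}$.
\end{enumerate}
\end{theorem}

The third property rules out bases that are bounded off small sets merely because they tend to zero in measure.

\begin{remark}
Theorem \ref{basis_thm} does not settle the question of Toth and Zelditch, since it gives no bound on the exceptional sets. It does show that the limiting value distribution of an orthonormal basis of $\mch_k$ can be compactly supported without being a point mass. Thus a negative answer cannot come from showing that all non-trivial limiting distributions are unbounded.
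\end{remark}

\section{Proof of Theorem \ref{rigid_thm}}
We first isolate the analytic step.

\begin{lemma}\label{dbar_lemma}
Let $D_0\Subset D_1$ be discs in $\CC$. Let $q_j,\alpha_j,\beta_j$ be smooth functions on $D_1$ such that
$$\partial_{\bar z}q_j=\partial_z\alpha_j+\beta_j.$$
Assume that $q_j$ is bounded in $L^1(D_1)$ and that $\alpha_j,\beta_j\to0$ in $L^1(D_1)$. Then a subsequence of $q_j$ converges in measure on $D_0$ to a holomorphic function.
\end{lemma}
\begin{proof}
Fix $\chi\in C_c^\infty(D_1)$ equal to $1$ on $D_0$. Let $\mathcal C$ denote convolution with $\frac1{\pi z}$, and set
$$r_j=\partial_z\mathcal C(\chi\alpha_j)+\mathcal C(\chi\beta_j).$$
Then $H_j=q_j-r_j$ is holomorphic on $D_0$. The functions $\mathcal C(\chi\alpha_j)$ and $\mathcal C(\chi\beta_j)$ tend to $0$ in $L^1(D_1)$. The Beurling transform $\partial_z\mathcal C$ is of weak type $(1,1)$ (\cite{stein}, Chapter II). Hence $r_j\to0$ in measure.

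By the mean value property, $H_j(z)$ is the pairing of $H_j$ with a smooth radial bump centered at $z$. Moving the derivative in $r_j$ onto the bump, we see that $H_j$ is locally uniformly bounded. Montel's theorem completes the proof.
\end{proof}

Let $u_j$ be normalized eigenfunctions converging locally to $F$, and assume that $\nu$ is not uniform. View the circle as a subset of $\CC$, and write $\hat\nu(N)=\int\bar\xi^N d\nu$. The odd coefficients vanish by symmetry. Hence there is an even $n\ge0$ such that
\begin{equation}\label{first_coef}
\hat\nu(n+2)\ne0,\qquad \hat\nu(N)=0\ \text{ for }0<N\le n.
\end{equation}

\subsection{A conservation law}
We work in an isothermal chart, $g=V|dz|^2$, with relatively compact discs $D_0\Subset D_1\Subset D_2$. We omit the index $j$ and write
$$v_a=(2h\partial_z)^au,\qquad a\ge0.$$
The family $u_j^2$ is uniformly integrable, because $u_j\to F(0)$ in law and $\Vert u_j\Vert_2^2=1=\EE F(0)^2$. By interior elliptic estimates, $|v_a(z)|^2$ is at most a constant times the average of $u^2$ over the disc of radius $h$ about $z$. Thus each product $v_av_b$ is uniformly integrable on $D_2$ as $j$ varies.

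Define
$$A=\sum_{a=0}^n(-1)^av_av_{n-a},\qquad B=\sum_{a=1}^{n+1}(-1)^av_av_{n+2-a}.$$

\begin{lemma}\label{cons_lemma}
In $L^1(D_2)$,
$$\partial_{\bar z}B=V\partial_zA-2(\partial_zV)\sum_{a=2}^{n+1}(-1)^a(a-1)v_{a-2}v_{n+2-a}+\mco(h).$$
\end{lemma}
\begin{proof}
The eigenvalue equation reads $4h^2\partial_z\partial_{\bar z}u=-Vu$. For $a\ge1$, the Leibniz rule therefore gives
$$\partial_{\bar z}v_a=-\frac1{2h}(2h\partial_z)^{a-1}(Vu)=-\frac V{2h}v_{a-1}-(a-1)(\partial_zV)v_{a-2}+\mco(h)$$
in $L^2(D_2)$. The middle term is absent when $a=1$. Since $n$ is even,
$$\partial_{\bar z}B=2\sum_{a=1}^{n+1}(-1)^av_{n+2-a}\,\partial_{\bar z}v_a.$$
After substitution, the terms of order $h^{-1}$ add up to
$$\frac Vh\sum_{b=0}^n(-1)^bv_bv_{n+1-b}=2V\sum_{b=0}^n(-1)^bv_b\,\partial_zv_{n-b}=V\partial_zA.$$
The remaining terms are as stated.
\end{proof}

\subsection{Local averages}
Let $\kappa_\rho$ be the uniform probability density on the disc $\{|z|\le\rho\}$.

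\begin{lemma}\label{avg_lemma}
There exist $\rho_j\to0$ such that the following holds on $D_1$.
\begin{enumerate}
\item $\kappa_{\rho_j}*(u^2-1)\to0$ in $L^1$. If $n>0$, then also $\kappa_{\rho_j}*(v_av_{n-a})\to0$ in $L^1$ for $0\le a\le n$.
\item $|\kappa_{\rho_j}*B|\to(n+1)|\hat\nu(n+2)|\,V^{\frac{n+2}2}$ in measure.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\mathcal D=\partial_{y_1}-i\partial_{y_2}$. For a real function $U\in C^\infty(\RR^2)$, let $I^{a,b}_\rho(U)$ be the average of $\mathcal D^aU\cdot\mathcal D^bU$ over $\{|y|\le\rho\}$. Suppose that $N=a+b$ is even. By the pointwise ergodic theorem for discs (\cite{wiener}), almost surely
\begin{equation}\label{erg}
\lim_{\rho\to\infty}I^{a,b}_\rho(f)=\int(i\bar\xi)^a(-i\bar\xi)^b\,d\nu(\xi)=(-1)^ai^N\hat\nu(N).
\end{equation}

Fix $R\ge1$, and let $U$ be the function (\ref{rescale}) at the point $z$, taken in the coordinate frame. Since $\exp_z(h\phi y)=z+hV(z)^{-1/2}y+\mco(h^2)$, smoothly for bounded $y$,
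\begin{equation}\label{compare}
\kappa_{Rh}*(v_av_b)(z)=V(z)^{\frac N2}\,I^{a,b}_{R\sqrt{V(z)}}(U)+o(1)
\end{equation}
in measure on $D_1$.

A change of frame multiplies all $I^{a,b}_\rho$ with $a+b=N$ by a common unimodular number, and possibly conjugates them. Thus the three quantities
$$I^{0,0}_\rho,\qquad |I^{a,n-a}_\rho|,\qquad \Big|\sum_{a=1}^{n+1}(-1)^aI_\rho^{a,n+2-a}\Big|$$
do not depend on the frame. By (\ref{erg}), their values at $F$ converge almost surely, as $\rho\to\infty$, to
$$1,\qquad |\hat\nu(n)|,\qquad (n+1)|\hat\nu(n+2)|.$$
Their maximal deviation from these constants, for $\rho$ between $R\inf_{D_1}\sqrt V$ and $R\sup_{D_1}\sqrt V$, is a continuous function on $C^\infty(\RR^2)$. Evaluated at $U_j$, it therefore tends to $0$ in probability if we let $j\to\infty$ and then $R\to\infty$.

Take $\rho_j=R_jh_j$, where $R_j\to\infty$ sufficiently slowly. Then (\ref{first_coef}) and (\ref{compare}) give all the asserted limits in measure. Convolution with probability densities preserves uniform integrability, so the limits in the first item hold in $L^1$.
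\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid_thm}]
Set $A'=A-1$ if $n=0$, and $A'=A$ otherwise. Then
$$V\partial_zA=\partial_z(VA')-(\partial_zV)A'.$$
By Lemma \ref{cons_lemma}, it follows that
$$\partial_{\bar z}B=\partial_z\alpha+\beta+\mco(h),$$
where $\alpha$ and $\beta$ are finite sums of terms $wP$. Here $w$ is a fixed smooth function, and $P=u^2-1$ if $n=0$, while $P=v_av_{n-a}$ if $n>0$. For each such term,
$$\Vert\kappa_{\rho_j}*(wP)-w\,\kappa_{\rho_j}*P\Vert_{L^1(D_1)}=\mco(\rho_j).$$
So $\kappa_{\rho_j}*(wP)\to0$ in $L^1(D_1)$, by Lemma \ref{avg_lemma}.

Lemma \ref{dbar_lemma} now applies to $q_j=\kappa_{\rho_j}*B$. Its holomorphic limit $H$ satisfies
$$|H|=(n+1)|\hat\nu(n+2)|\,V^{\frac{n+2}2}>0$$
on $D_0$. Hence $\log V$ is harmonic, which means that the curvature vanishes on $D_0$. The chart was arbitrary, so $M$ is flat.
\end{proof}

\section{Nikodym configurations of strips}\label{strip_sect}
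In this section we prove the geometric statement behind the results of Sect.~\ref{sphere_sect}. We use coordinates $(t,y)$ on $\RR^2$. Sets are called disjoint if their intersection has area zero.

For affine functions $c,\ell:\RR\to\RR$, define the \textit{fan}
$$\mcf(c,\ell)=\{(t,c(t)+\sigma\ell(t))\ |\ t\in\RR,\ 0\le\sigma\le1\}.$$
It is a \textit{strip of width} $\omega$ if $\ell\equiv\omega>0$. It is a \textit{wedge with vertex time $s$ and opening $w$} if $\ell(t)=w(s-t)$ with $w>0$.

\begin{proposition}\label{nik_prop}
For every $T\ge2$ and $\varepsilon>0$, there exist finitely many strips $S_j$ of total width $\frac14$, and intervals $[-1,1]\subset I_j\subset[-2,2]$, such that the following holds.
\begin{enumerate}
\item The parallelograms $E_j=S_j\cap\{t\in I_j\}$ are disjoint subsets of the triangle $\{t\ge-2,\ 0\le y\le2-t\}$.
\item The set $\bigcup_j(S_j\setminus E_j)\cap\{|t|\le T\}$ has area less than $\varepsilon$.
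\end{enumerate}
\end{proposition}

What matters is that the total area of the $E_j$ is at least $\frac12$, independently of $T$ and $\varepsilon$. We obtain the proposition by iterating one subdivision.

\begin{lemma}\label{blind_lemma}
Let $\mcf$ be a wedge with vertex time $s$ and opening $w$. Let $0<\eta\le1$, $T\ge s$ and $\varepsilon>0$. There exist finitely many strips of total width $w\eta$, and finitely many wedges with vertex time $s-\eta$ and total opening $w$, such that:
\begin{enumerate}
\item over $\{t\le s-\eta\}$, these strips and wedges partition $\mcf$;
\item the union of the strips meets $\{s\le t\le T\}$ in area less than $\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an integer $N\ge2$, and set
$$\ell_i(t)=w(s-t)-\frac iN\,w(s-\eta-t),\qquad 0\le i\le N.$$
Thus $\ell_0$ defines $\mcf$ and $\ell_N\equiv w\eta$. Generation $i$ will consist of $N^i$ fans of the form $\mcf(c,N^{-i}\ell_i)$, starting with $\mcf$ itself.

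Given such a fan with $i<N$, put $c_r=c+rN^{-i-1}\ell_i$ for $0\le r<N$. Its children are the fans $\mcf(c_r,N^{-i-1}\ell_{i+1})$, and we set aside the fans
$$\mcf\big(c_r+N^{-i-1}\ell_{i+1},\ N^{-i-1}(\ell_i-\ell_{i+1})\big).$$
The latter are wedges with vertex time $s-\eta$, and each generation contributes total opening $\frac wN$. Generation $N$ consists of strips of total width $w\eta$. For $t\le s-\eta$ we have $0<\ell_{i+1}(t)\le\ell_i(t)$, which gives the first assertion.

Now let $s\le t\le T$, and put $L=w(T-s+1)$. Then
$$|\ell_i(t)|\le L,\qquad |\ell_{i+1}(t)-\ell_i(t)|\le\frac LN,\qquad \ell_0(t)\le0<\ell_N(t).$$
So there is an $i$ with $|\ell_i(t)|\le\frac LN$. At time $t$, the section of a fan of generation $i'$ lies within distance $LN^{-i'}$ of the section of its parent. Hence all descendants of a fan of generation $i$ lie within $\frac{LN^{-i}}{N-1}$ of its section. The section of the union of the strips therefore has length at most $\frac LN+\frac{2L}{N-1}$. It remains to take $N$ large.
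\end{proof}

\begin{lemma}\label{one_sided}
Let $\mcf$ be a wedge with vertex time $s$ and opening $w$. Let $T\ge s$ and $\varepsilon>0$. There exist finitely many strips $S_j$ of total width $w$, and times $s_j\in[s-1,s]$, such that the sets $S_j\cap\{t\le s_j\}$ are disjoint subsets of $\mcf$, and $\bigcup_j\big(S_j\cap\{s_j<t\le T\}\big)$ has area less than $\varepsilon$.
\end{lemma}
\begin{proof}
Take $\eta=\frac1n$ with $w\eta<\frac\varepsilon2$. Apply Lemma \ref{blind_lemma} to $\mcf$, then to each resulting wedge, and so on for $n$ rounds. Choose the errors so that their sum is less than $\frac\varepsilon2$. Every round produces strips of total width $w\eta$. To the strips of round $r$ assign $s_j=s-r\eta$.

Disjointness follows from the first assertion of Lemma \ref{blind_lemma}. The sets $S_j\cap\{s_j<t<s_j+\eta\}$ have total area $w\eta$, and the second assertion controls the parts with $s_j+\eta\le t\le T$.
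\end{proof}

\begin{proof}[Proof of Proposition \ref{nik_prop}]
Apply Lemma \ref{one_sided} to $\mcf(0,2-t)$ with error $\frac\varepsilon{2T}$. We obtain strips $S'_i=\mcf(c_i,\omega_i)$ with $\sum\omega_i=1$, and times $s_i\in[1,2]$. The fan
$$\mcf_i=\mcf\big(c_i,\ \tfrac{\omega_i}4(t+2)\big)$$
is contained in $S_i'$ over $\{|t|\le2\}$.

Apply Lemma \ref{one_sided} to each $\mcf_i$, with the direction of $t$ reversed and with errors of sum less than $\frac\varepsilon2$. We obtain strips $S_{il}$ of total width $\frac{\omega_i}4$, and times $s_{il}\in[-2,-1]$. The sets $S_{il}\cap\{t\ge s_{il}\}$ are disjoint subsets of $\mcf_i$, and the parts over $\{-T\le t<s_{il}\}$ have union of area less than $\frac\varepsilon2$. With $I_{il}=[s_{il},s_i]$, the first assertion follows.

For $s_i<t\le T$, the section of $S_{il}$ lies in that of $\mcf_i$. The latter is obtained by dilating the section of $S'_i$ from its lower endpoint by a factor at most $T$. Such dilations of finitely many intervals multiply the length of their union by at most $T$, as one sees on each component of the union. So these parts also have union of area less than $\frac\varepsilon2$.
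\end{proof}

\section{Proofs of the results in Sect.~\ref{sphere_sect}}
\subsection{Pencils of great circles}
Fix $P\in S^2$ and an orthonormal basis $e_1,e_2$ of $P^\perp$. Write $e(\alpha)=\cos\alpha\,e_1+\sin\alpha\,e_2$, and use polar coordinates $x=\cos r\,P+\sin r\,e(\varphi)$. The Gaussian beam
$$G_\alpha(x)=\big(x\cdot P+i\,x\cdot e(\alpha)\big)^k=\big(\cos r+i\sin r\cos(\alpha-\varphi)\big)^k$$
belongs to $\mch_k$. For $b\in L^2(\RR/2\pi\ZZ,d\alpha)$, define
\begin{align*}
W_kb&=\sqrt{\frac k{2\pi}}\int_0^{2\pi}b(\alpha)G_\alpha\,d\alpha\in\mch_k,\\
Z_kb&=\frac{b(\varphi)e^{i\Phi_k}+b(\varphi+\pi)e^{-i\Phi_k}}{\sqrt{\sin r}},\qquad \Phi_k=\big(k+\tfrac12\big)r-\tfrac\pi4.
\end{align*}
The following is an $L^2$ form of the classical Laplace asymptotics.

\begin{lemma}\label{wkb_lemma}
For every $b\in L^2$, $\Vert W_kb\Vert_2^2\to\frac12\int|b|^2d\alpha$ and $\Vert W_kb-Z_kb\Vert_2\to0$.
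\end{lemma}
\begin{proof}
The inner products of the beams are (\cite{perelomov}, Chapter 4)
$$\langle G_\alpha,G_\beta\rangle=\gamma_k\cos^{2k}\frac{\alpha-\beta}2,\qquad\gamma_k=\frac12\int_{-1}^1(1-t^2)^kdt\sim\frac12\sqrt{\frac\pi k}.$$
Since $\int_0^{2\pi}\cos^{2k}\frac\alpha2\,d\alpha\sim2\sqrt{\pi/k}$, the operator $2W_k^*W_k$ is convolution with an approximate identity. This proves the first limit and shows that $W_k$ is uniformly bounded. So is $Z_k$, and we may assume that $b$ is smooth.

For $0<r<\pi$, the function $\alpha\mapsto|G_\alpha(x)|$ attains its maximum only at $\varphi$ and $\varphi+\pi$. Near the first point,
$$\cos r+i\sin r\cos(\alpha-\varphi)=e^{ir}\Big(1-\tfrac12e^{i(\frac\pi2-r)}\sin r\,(\alpha-\varphi)^2+\dots\Big).$$
Near the second the expansion is the complex conjugate. Laplace's method gives $W_kb-Z_kb\to0$ uniformly on $\{\tau\le r\le\pi-\tau\}$, for each $\tau>0$. The squared norm of $Z_kb$ on this set tends to $(\frac12-\frac\tau\pi)\int|b|^2$. Comparing with the total norms, we see that both functions have squared norm $\mco(\tau)+o(1)$ on its complement. Let $\tau\to0$.
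\end{proof}

We transfer strips to the sphere by central projection. For $X\subset\RR^2$, put
$$\hat X=\Big\{\pm\frac{(q,1)}{\sqrt{1+|q|^2}}\ \Big|\ q\in X\Big\},\qquad\mu(\hat X)=\frac1{2\pi}\int_X\frac{dq}{(1+|q|^2)^{3/2}}.$$
Let $S$ be a strip of slope $\beta$. Associate with it the frame
\begin{equation}\label{frame}
P=\frac{(1,\beta,0)}{\sqrt{1+\beta^2}},\qquad e_1=\frac{(-\beta,1,0)}{\sqrt{1+\beta^2}},\qquad e_2=(0,0,1).
\end{equation}
The line $y=a+\beta t$ corresponds to the great circle through $P$ and $e(\alpha)$, where $\alpha\in(0,\pi)$ is given by
\begin{equation}\label{cot}
\cot\alpha=\frac a{\sqrt{1+\beta^2}}.
\end{equation}
So $S$ determines an arc $J_S\subset(0,\pi)$, of length at most the width of $S$. If $b$ is supported in $J_S$, then $Z_kb$ vanishes almost everywhere outside $\hat S$. At the two points of $\hat S$ over $q$, only one of the terms of $Z_kb$ is present, and
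\begin{equation}\label{modulus}
|Z_kb|^2=\frac{|b(\alpha)|^2}{\sin r},\qquad\frac1{\sqrt{1+|q|^2}}\le\sin r\le1.
\end{equation}

\subsection{Proof of Theorem \ref{flat_thm}}
Fix $0<\varepsilon<\frac15$, and put $p=2-\varepsilon$. By a \textit{double cap} we mean the union of an open spherical cap and its antipode.

Consider first one double cap of radius at most $\varepsilon$. After a rotation it is $\hat D$, where $D$ is a disc about the origin of radius $5\delta\le\frac14$. Take the strips and parallelograms of Proposition \ref{nik_prop} and dilate them by $\delta$, keeping the notation $S_j,E_j$. The closed set $E=\bigcup\hat E_j$ lies in $\hat D$, and
$$\mu(E)\ge\tfrac1{200}\,\mu(\hat D).$$
The set $\mcn=\bigcup(\hat S_j\setminus\hat E_j)$ can be made to have arbitrarily small measure. Indeed, the proposition controls its part over $\{|t|\le\delta T\}$, and the whole region over $\{|t|>\delta T\}$ has measure at most $\frac1{\delta T}$.

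Let $Z_{k,j}=Z_k\one_{J_{S_j}}$, formed in the frame of $S_j$. Then
$$\sum_j\Vert Z_{k,j}\Vert_2^2=\frac12\sum_j|J_{S_j}|\le1.$$
By averaging over signs, for each $k$ we can choose $\sigma_j=\pm1$ so that
$$R_k=\sum_j\sigma_jZ_{k,j}\one_{S^2\setminus\hat E_j}$$
has $\Vert R_k\Vert_2\le1$. This function is supported in $\mcn$, so $\Vert R_k\Vert_p\le\mu(\mcn)^{\frac1p-\frac12}$. By Lemma \ref{wkb_lemma}, the harmonics $X_k=\sum_j\sigma_jW_k\one_{J_{S_j}}$ satisfy
\begin{equation}\label{patch}
\limsup_{k\to\infty}\Vert X_k-Q_k\Vert_p\le\mu(\mcn)^{\frac1p-\frac12},\qquad Q_k=\sum_j\sigma_jZ_{k,j}\one_{\hat E_j}.
\end{equation}
By (\ref{modulus}), $1\le|Q_k|\le1+\varepsilon$ almost everywhere on $E$.

Next we exhaust the sphere. Every open antipodally symmetric set contains finitely many disjoint double caps of radius at most $\varepsilon$ which cover half of its measure. Removing the corresponding sets $E$ leaves an open symmetric set, whose measure is at most $1-\frac1{400}$ times the previous one. After finitely many rounds, we obtain disjoint sets $E^{(1)},\dots,E^{(L)}$ of total measure at least $1-\varepsilon$. We arrange that the right-hand side of (\ref{patch}) for $E^{(i)}$ is at most $2^{-i}\varepsilon$.

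Let $x_i$ be a center of the $i$-th double cap, and set
$$Y_k^\varepsilon=\sum_i\psi(x_i)X_k^{(i)},\qquad Q_k^\varepsilon=\sum_i\psi(x_i)Q_k^{(i)}.$$
If $\omega_\psi$ is the modulus of continuity of $\psi$, then
\begin{align*}
\limsup_{k\to\infty}\Vert Y_k^\varepsilon-Q_k^\varepsilon\Vert_p&\le\varepsilon\Vert\psi\Vert_\infty,\\
\big\Vert\,|Q_k^\varepsilon|-\psi\,\big\Vert_p&\le\omega_\psi(\varepsilon)+(\varepsilon+\sqrt\varepsilon)\Vert\psi\Vert_\infty.
\end{align*}
Taking $Y_k=Y_k^{\varepsilon_k}$, with $\varepsilon_k\to0$ sufficiently slowly, proves the first assertion.

Now let $\psi=1$ and $h=(k(k+1))^{-1/2}$, and fix $\varepsilon$ again. For almost every $x\in\bigcup E^{(i)}$,
$$Q_k^\varepsilon\big(\exp_x(h\phi y)\big)=Q_k^\varepsilon(x)e^{i\theta\cdot y}+o(1),\qquad\theta=\pm\phi^{-1}\nabla r(x),$$
locally uniformly in $y$. Here $r$ belongs to the pencil that defines $Q_k^\varepsilon$ near $x$. The vector $\theta$ is uniform and independent of $x$. The argument of $Q_k^\varepsilon(x)$ is asymptotically uniform, by the Riemann--Lebesgue lemma.

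For each fixed $y$, the point $\exp_x(h\phi y)$ has law $\mu$. So the rescalings of $Y_k^\varepsilon$ and $Q_k^\varepsilon$ have expected distance $\pi R^2\Vert Y_k^\varepsilon-Q_k^\varepsilon\Vert_1$ in $L^1(\{|y|\le R\})$. Thus, if $\varepsilon_k\to0$ sufficiently slowly, the rescalings of $\sqrt2\re Y_k$ converge to $F_{\sin}$ in law in $L^1_{\rm loc}(\RR^2)$. They solve elliptic equations whose coefficients converge smoothly on compact sets. Interior estimates make their laws tight in $C^\infty(\RR^2)$, and the convergence holds in that space. \hfill$\square$

\subsection{Proof of Theorem \ref{basis_thm}}
Let $e_{k,m}$, $|m|\le k$, be the standard orthonormal basis of $\mch_k$. Rotations about the third axis act on $e_{k,m}$ by the character of weight $m$. The function $e_{k,0}$ is real, and $\overline{e_{k,m}}=\pm e_{k,-m}$. If
\begin{equation}\label{unimod}
|\langle Y,e_{k,m}\rangle|=(2k+1)^{-\frac12}\quad\text{for all }|m|\le k,
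\end{equation}
then the rotations of $Y$ by multiples of $\frac{2\pi}{2k+1}$ are orthonormal, by the orthogonality of characters. We will obtain (\ref{unimod}) from pencils centered on the equator.

\begin{lemma}\label{coef_lemma}
Fix a frame of the form (\ref{frame}) and an arc $J\subset[0,\frac\pi2]$, and put $b_J=\sqrt{\sin\alpha}\,\one_J$. There exist unimodular numbers $\zeta_{k,m}$ such that
$$\Big\Vert W_kb_J-\frac1{\sqrt{2k+1}}\sum_{\substack{1\le m\le k\\ \arccos(m/k)\in J}}\zeta_{k,m}e_{k,m}\Big\Vert_2\to0.$$
\end{lemma}
\begin{proof}
The beam $G_0$ is a highest weight vector, and $G_\alpha$ is its rotation by $\alpha$ about the horizontal axis $P$. Hence (\cite{perelomov}, Chapter 4)
$$\langle G_\alpha,e_{k,m}\rangle=\zeta_{k,m}\sqrt{\gamma_k}\,d_m(\alpha),\qquad d_m(\alpha)=\binom{2k}{k+m}^{\frac12}\cos^{k+m}\frac\alpha2\,\sin^{k-m}\frac\alpha2,$$
where $\zeta_{k,m}$ is unimodular and independent of $\alpha$.

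On $(0,\pi)$, the function $\log d_m$ is concave. It has its maximum at $\alpha_m=\arccos\frac mk$, where its second derivative is $-k$. Stirling's formula gives $d_m(\alpha_m)\sim(\pi k\sin^2\alpha_m)^{-1/4}$. By Laplace's method,
$$\bar\zeta_{k,m}\langle W_kb_J,e_{k,m}\rangle\sim\sqrt{\gamma_k}\,(\pi k)^{-\frac14}\sim(2k)^{-\frac12},$$
uniformly for $\alpha_m$ in compact subsets of the interior of $J$. As these subsets exhaust $J$, the corresponding coefficients account for squared norm $\frac12\int_J\sin\alpha\,d\alpha$ in the limit. By Lemma \ref{wkb_lemma}, this is the entire limiting squared norm of $W_kb_J$.
\end{proof}

Fix a small $\varepsilon>0$. We will partition $[0,\frac\pi2]$ into finitely many arcs, and assign a slope to each.

\medskip\noindent\textit{The arcs that remain visible.}
Take the configuration of Proposition \ref{nik_prop} and apply $(t,y)\mapsto(t,\frac y4)$, keeping the notation $S_j,E_j$. Choose its parameters so that $\bigcup(\hat S_j\setminus\hat E_j)$ has measure less than $\varepsilon$. The $E_j$ have total area at least $\frac18$ and lie in $\{|q|^2\le5\}$. Thus $E=\bigcup\hat E_j$ satisfies
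\begin{equation}\label{visible}
\mu(E)\ge\frac{6^{-3/2}}{16\pi}>\frac1{750}.
\end{equation}

We claim that the arcs $J_{S_j}$ lie in $[0,\frac\pi2]$ and have disjoint interiors. A line $y=a+\beta t$ in one of the strips satisfies $0\le y\le\frac{2-t}4$ for $|t|\le1$. Hence $|\beta|\le a\le\frac12$. Two lines interior to different strips do not meet for $|t|<1$, so their parameters satisfy $a\ne a'$ and $|\beta-\beta'|\le|a-a'|$. On the convex set $\{|\beta|\le a\le\frac12\}$, the right-hand side of (\ref{cot}) has $a$-derivative at least $\frac2{\sqrt5}$, and $\beta$-derivative at most $\frac14$ in absolute value. So the two lines have different values of $\alpha$, as claimed.

\medskip\noindent\textit{The remaining arcs.}
The four-corner Cantor set is compact, purely unrectifiable and of finite length, and one of its projections is an interval. Take a similar copy in the $(d,\beta)$ plane whose projection to the first axis is $[0,\cot\varepsilon]$. Its image $\Gamma$ under the diffeomorphism $(d,\beta)\mapsto(d\sqrt{1+\beta^2},\beta)$ is again purely unrectifiable and of finite length.

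By Besicovitch's theorem, almost every projection of such a set has length zero (\cite{mattila}, Theorem 18.1). Hence $\{a+\beta t\ |\ (a,\beta)\in\Gamma\}$ is null for almost every $t$. The great circles corresponding to the lines $y=a+\beta t$, $(a,\beta)\in\Gamma$, therefore form a compact null set $K\subset S^2$. By (\ref{cot}), every $\alpha\in[\varepsilon,\frac\pi2]$ occurs among these lines.

Divide $[\varepsilon,\frac\pi2]\setminus\bigcup J_{S_j}$ into finitely many short arcs $J$. For each of them, choose a line of this family with $\alpha\in J$, and assign its slope to $J$. Then $Z_kb_J$ is supported within distance $|J|$ of $K$. If the arcs are short enough, the union of these supports has measure less than $\varepsilon$. Finally, assign slope $0$ to $J=[0,\varepsilon)$. The corresponding support lies within distance $\varepsilon$ of the equator, so it has measure less than $\varepsilon$.

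\medskip\noindent\textit{Conclusion.}
Sum over all arcs of the partition. By Lemma \ref{coef_lemma}, $\sum_JW_kb_J$ differs by $o(1)$ in $L^2$ from a harmonic of the form
$$X_k=(2k+1)^{-\frac12}\sum_{m=1}^k\zeta_{k,m}e_{k,m},\qquad|\zeta_{k,m}|=1.$$
The real harmonic
$$Y_k^\varepsilon=2\re X_k+(2k+1)^{-\frac12}e_{k,0}$$
satisfies (\ref{unimod}) exactly. By Lemma \ref{wkb_lemma},
$$\Vert Y_k^\varepsilon-Q_k\Vert_2\to0,\qquad Q_k=2\re\sum_JZ_kb_J.$$

By construction there is a set $\mcn$, independent of $k$ and of measure less than $3\varepsilon$, such that $Q_k=0$ outside $E\cup\mcn$. On $\hat E_j\setminus\mcn$ only the pencil of $S_j$ contributes, and
$$Q_k=2\sqrt{\frac{\sin\alpha}{\sin r}}\,\cos\Phi_k,\qquad\frac2{\sqrt5}\le\frac{\sin\alpha}{\sin r}\le\sqrt6,$$
by (\ref{cot}) and (\ref{modulus}). Thus $|Q_k|\le2\cdot6^{1/4}<3.2$ outside $\mcn$. On $E\setminus\mcn$ we have $|Q_k|>1.3$ wherever $|\cos\Phi_k|\ge2^{-1/2}$. By the Riemann--Lebesgue lemma, the last condition holds on asymptotically half of $E$.

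Chebyshev's inequality and (\ref{visible}) now give
$$\limsup_{k\to\infty}\mu(\{|Y_k^\varepsilon|>4\})\le3\varepsilon,\qquad\liminf_{k\to\infty}\mu(\{|Y_k^\varepsilon|\ge1\})\ge\frac1{1500}-3\varepsilon.$$
The theorem follows on taking $Y_k=Y_k^{\varepsilon_k}$, with $\varepsilon_k\to0$ sufficiently slowly. \hfill$\square$

\end{document}
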